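\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{convention}{Convention}[section]
\newcommand{\AU}{\mathsf{AU}}
\newcommand{\GH}{\mathsf{GH}}
\newcommand{\bel}{\mathtt{bel}}
\newcommand{\pl}{\mathtt{pl}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\UH}{\overline{H}}
\newcommand{\Lit}{\mathsf{Lit}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Uniqueness of the aggregate uncertainty of belief functions}
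\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aggregate uncertainty of a belief function is the largest Shannon entropy of a probability that dominates it. Harmanec proved in 1995 that this is the least measure satisfying his axioms and left open whether it is the only one. We prove that it is. In fact, it is the only symmetric, expansible, additive, and subadditive measure that gives one bit both to a fair coin and to ignorance between two alternatives, and that tends to zero near certainty. Uniqueness fails if the last condition is dropped or if ignorance is given a larger value than the coin. We also show that the upper entropy is, up to a factor, the only symmetric, expansible, additive, and subadditive measure on credal sets that tends to zero near certainty.
\end{abstract}

\tableofcontents

\section{Introduction}
An agent who is about to toss a fair coin does not know how it will land. Nor does an agent who holds a coin about which nothing at all is known. The first faces \emph{randomness}, which is measured by Shannon entropy. The second faces \emph{ignorance}, which is measured by Hartley's logarithm of the number of alternatives. Actual evidence usually leaves us with some of each, and belief functions~\cite{Dempster1967,Shafer1976} were designed to represent such mixtures. To say how much a piece of evidence has taught us, we need to measure the total uncertainty of a belief function.

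For probabilities, there is a classical justification of the choice of measure. One asks that it ignore the names of the outcomes (symmetry) and impossible outcomes (expansibility). One also asks that the uncertainty of a pair be at most the sum of the uncertainties of its components (subadditivity), with equality for independent components (additivity). Acz\'el, Forte, and Ng~\cite{AFN1974} showed that only the non-negative combinations of the Shannon and Hartley entropies have these properties. If an almost certain outcome is to carry almost no uncertainty, only the multiples of Shannon entropy remain.

For belief functions, there are many competing proposals: a recent survey~\cite{PellegriniBrunelli2026} lists 65. The \emph{aggregate uncertainty} $\AU$ of Harmanec and Klir~\cite{HarmanecKlir1994} (cf.\ also~\cite{MaedaIchihashi1993}) has a special place among them. It is the maximal entropy of a probability compatible with the belief function. It extends the measures of Shannon and Hartley, and it is additive and subadditive. Whether it is the \emph{only} measure with the required properties is a long-standing problem of generalised information theory~\cite{Harmanec1995,KlirWierman1999,Klir2006}.

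The closest earlier result is due to Harmanec~\cite{Harmanec1995}, who set out to characterise the measure axiomatically and proved that $\AU$ is the \emph{least} solution of his axioms. One of these is a monotonicity requirement. Further lists of requirements were studied by Abell\'an and Masegosa~\cite{AbellanMasegosa2008} and by Bronevich and Klir~\cite{BronevichKlir2010}. Uniqueness is known for the generalised Hartley measure~\cite{DuboisPrade1985,Ramer1987}, under other axioms, but that measure vanishes on all probabilities. Maximal entropy is also the standard measure of total uncertainty for convex sets of probabilities, or credal sets~\cite{AbellanMoral2003,HDS2022}. We know of no earlier proof of its uniqueness in either setting.

This paper has two aims. The first is to solve the uniqueness problem. Let $U$ be symmetric, expansible, additive, and subadditive, and let it tend to zero near certainty. Write $a$ for its value on ignorance between two alternatives and $b$ for its value on a fair coin. We prove (Theorem~\ref{thm:main}) that
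\[b\cdot\AU\leq U\leq a\cdot\AU.\]
Hence $a=b=1$ forces $U=\AU$. In particular, Harmanec's axioms characterise $\AU$, and monotonicity is redundant among them. On credal sets, even the equality $a=b$ follows from the other requirements (Theorem~\ref{thm:credal}). The second aim is to find where uniqueness ends. The five requirements most often quoted in the literature do not characterise $\AU$, even together with monotonicity (Proposition~\ref{prop:discontinuous}), and there is a continuum of measures whenever $0\leq b<a$ (Theorem~\ref{thm:units}).

One step of our proof resembles a device from the work of B\'ilkov\'a, Frittella, Kozhemiachenko, Majer, and Nazari on belief functions over Belnap--Dunn logic~\cite{BFKMN2022}, which builds on~\cite{Zhou2013}. They carry a belief function, through its mass function, to a canonical model whose states are arbitrary sets of literals. A variable and its negation are separate coordinates there, so a state may say nothing at all. They use this to prove completeness theorems. In our setting, such a change of frame preserves the uncertainty but creates new marginals, to which subadditivity applies. For the upper bound, we send all typical outcomes of a repeated experiment, in the sense of Shannon~\cite{Shannon1948}, to the silent state. The marginal at each literal then becomes almost certain. For the lower bound, we change the frame by a parity-check code, with the help of an auxiliary factor that cancels by additivity. The use of a cancelling factor goes back to~\cite{AFN1974}.

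\paragraph{Structure of the paper}
Section~\ref{sec:preliminaries} fixes the notation and states the requirements. Section~\ref{sec:characterisation} characterises $\AU$ on belief functions, and Section~\ref{sec:beyond} treats credal sets and capacities of order two. In Section~\ref{sec:limits}, we construct the measures that appear when the hypotheses are weakened. Appendices~\ref{app:typical} and~\ref{app:limits} contain the proofs of two auxiliary lemmas.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Belief functions and credal sets}
\begin{convention}[Frames and entropy]
A \emph{frame} is a finite non-empty set, and $\two=\{0,1\}$. We regard $\two^k$ as a group under coordinatewise addition modulo~$2$. The set of probability distributions on a frame $X$ is $\Delta(X)$, and $u_X$ is the uniform one. Logarithms are binary. We write $H$ for Shannon entropy, both of distributions and of random variables, and put $h(t)=H(t,1-t)$.
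\end{convention}

\begin{definition}[Mass, belief, and plausibility]
A \emph{mass function} on $X$ is a map $m:\mathcal{P}(X)\to[0,1]$ with $m(\varnothing)=0$ and $\sum_Am(A)=1$. Its \emph{belief} and \emph{plausibility} functions are
\[\bel_m(B)=\sum_{A\subseteq B}m(A),\qquad\pl_m(B)=\sum_{A\cap B\neq\varnothing}m(A).\]
We identify $p\in\Delta(X)$ with the mass function that gives mass $p(x)$ to $\{x\}$. The \emph{vacuous} mass function $v_X$ gives mass $1$ to $X$.
\end{definition}

Since $m$ is the M\"obius transform of $\bel_m$, each determines the other. We will think of $m$ as the law of a random non-empty set $S\subseteq X$ and write $S\sim m$.

\begin{definition}[Images and products]
Let $S\sim m$ and $S'\sim m'$ be independent random subsets of $X$ and $X'$. The \emph{image} $fm$ of $m$ under $f:X\to Y$ is the law of $f[S]$. The \emph{marginals} of a mass function on a product are its images under the projections. The \emph{product} $m\otimes m'$ is the law of $S\times S'$, and $m^n$ is the product of $n$ copies of $m$.
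\end{definition}

\begin{definition}[Credal sets]
A \emph{credal set} on $X$ is a non-empty compact convex set $K\subseteq\Delta(X)$. Images, \emph{strong products}, and the \emph{upper entropy} are given by
\[fK=\{fp:p\in K\},\qquad K\otimes K'=\conv\{p\otimes p':p\in K,\ p'\in K'\},\qquad\UH(K)=\max_{p\in K}H(p).\]
We write $K^n$ for the strong product of $n$ copies of $K$ and identify $p$ with $\{p\}$.
\end{definition}

\begin{definition}[Aggregate uncertainty]
The \emph{core} of a mass function $m$ on $X$ is the credal set $\core(m)=\{p\in\Delta(X):p(B)\geq\bel_m(B)\text{ for all }B\subseteq X\}$. The \emph{aggregate uncertainty} of $m$ is $\AU(m)=\UH(\core(m))$.
\end{definition}

A \emph{selection} of $S\sim m$ is a random element $\xi$, jointly distributed with $S$, such that $\xi\in S$. We will use the classical fact that $\core(m)$ is exactly the set of laws of selections of $S$~\cite{Dempster1967,ChateauneufJaffray1989}. It gives
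\begin{equation}\label{eq:core}
\core(fm)=f\core(m),\qquad\core(m)\otimes\core(m')\subseteq\core(m\otimes m').
\end{equation}
The inclusion can be proper. Additivity therefore means different things for mass functions and for credal sets, and we treat the two cases separately.

\begin{example}[An unreliable witness]\label{ex:witness}
A witness reports that a bit is $0$. With probability $\delta$, the witness is unreliable and the report is worthless. This evidence is represented by the mass function $s_\delta$ on $\two$ with $s_\delta(\{0\})=1-\delta$ and $s_\delta(\two)=\delta$. Its core is $\{p:p(1)\leq\delta\}$, so $\AU(s_\delta)=h(\delta)$ for $\delta\leq\frac12$.
\end{example}

\subsection{Measures and their requirements}
\begin{definition}[Basic requirements]\label{def:requirements}
A \emph{measure} assigns a real number $U(m)$ to every mass function $m$ on every frame. We consider the following requirements.
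\begin{description}
\item[(I) Invariance.] $U(fm)=U(m)$ for every injective $f$.
\item[(A) Additivity.] $U(m\otimes m')=U(m)+U(m')$.
\item[(S) Subadditivity.] $U(m)\leq U(m_1)+U(m_2)$ for every $m$ on $X_1\times X_2$ with marginals $m_1,m_2$.
\item[(C) Continuity at certainty.] $U(s_\delta)\to0$ as $\delta\to0^+$.
\end{description}
The \emph{units} of $U$ are $a=U(v_\two)$ and $b=U(u_\two)$.
\end{definition}

Invariance combines \emph{symmetry}, where $f$ is a bijection, and \emph{expansibility}, where $f$ is an inclusion. The measure $\AU$ satisfies all four requirements with $a=b=1$ (cf.~\cite{HarmanecKlir1994} or Lemma~\ref{lem:family}). Harmanec's axioms~\cite{Harmanec1995} consist of symmetry, expansibility, (A), (S), continuity in the masses, the normalisations $a=b=1$, and the condition that moving mass from a set to a superset does not decrease $U$.

\begin{definition}[Further requirements]
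We will also refer to the following conditions.
\begin{description}
\item[(P) Probability consistency.] $U(p)=H(p)$ for every $p\in\Delta(X)$.
\item[(H) Set consistency.] $U(m)=\log|A|$ if $m(A)=1$.
\item[(R) Range.] $0\leq U(m)\leq\log|X|$ for every $m$ on $X$.
\item[(M) Monotonicity.] $U(m)\leq U(m')$ if $\bel_m\geq\bel_{m'}$.
\end{description}
\end{definition}

The five requirements of~\cite{KlirWierman1999,Klir2006} are (P), (H), (R), (A), and (S). Condition (M) is added to them in~\cite{AbellanMasegosa2008}; it implies Harmanec's monotonicity condition.

\subsection{Typical sets}\label{ssec:typical}
We need one fact from source coding: almost all of the belief of $m^n$ is carried by a set of about $2^{n\AU(m)}$ sequences. The proof uses standard arguments and is given in Appendix~\ref{app:typical}.

\begin{lemma}[Typical sets]\label{lem:typical}
Let $K$ be a credal set on $X$ and $\varepsilon>0$. There are $c>0$ and sets $T_n\subseteq X^n$ with $|T_n|\leq2^{n(\UH(K)+2\varepsilon)}$ such that, for every $n\geq1$,
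\begin{enumerate}[label=(\roman*)]
\item $r(X^n\setminus T_n)\leq c/n$ for all $r\in K^n$;
\item if $K=\core(m)$, then $\pl_{m^n}(X^n\setminus T_n)\leq c/n$.
\end{enumerate}
\end{lemma}

\section{Characterising the aggregate uncertainty}\label{sec:characterisation}
In Section~\ref{ssec:frame}, we derive inequalities from changes of frame. In Sections~\ref{ssec:upper} and~\ref{ssec:lower}, we use them to bound an arbitrary measure from above and from below. Section~\ref{ssec:uniqueness} puts the two bounds together.

\begin{convention}
In Sections~\ref{ssec:frame}--\ref{ssec:lower}, $U$ is a measure with units $a$ and $b$ that satisfies (I), (A), and (S). We say explicitly when (C) is assumed. By (I), we may always replace a frame $X$ with $\two^k$, where $k=\lceil\log|X|\rceil$.
\end{convention}

\subsection{Changing the frame}\label{ssec:frame}
Suppose that an outcome is encoded by several symbols, and that the encoding depends on a key. The first lemma says that the symbols together are at least as uncertain as the outcome. The uncertainty of the key does not enter the bound.

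\begin{lemma}[Coding]\label{lem:coding}
Let $m$ and $m'$ be mass functions on $X$ and $Z$. Let $f_j:X\times Z\to Y_j$, for $1\leq j\leq r$, be such that $x\mapsto(f_1(x,z),\ldots,f_r(x,z))$ is injective for every $z\in Z$. Then
\[U(m)\leq\sum_{j=1}^rU\bigl(f_j(m\otimes m')\bigr).\]
In particular, $U(m)\leq\sum_jU(g_jm)$ whenever finitely many maps $g_j$ on $X$ separate its points.
\end{lemma}
\begin{proof}
The map $F(x,z)=(f_1(x,z),\ldots,f_r(x,z),z)$ is injective. The marginals of $F(m\otimes m')$ are the $f_j(m\otimes m')$ and $m'$. Using (A), (I), and then (S) repeatedly, we get
\[U(m)+U(m')=U\bigl(F(m\otimes m')\bigr)\leq\sum_{j=1}^rU\bigl(f_j(m\otimes m')\bigr)+U(m').\]
Now cancel $U(m')$. The last claim is the case $|Z|=1$.
\end{proof}

\begin{lemma}[Range]\label{lem:range}
For every $m$ on $X$, we have $0\leq U(m)\leq a\lceil\log|X|\rceil$. In particular, $0\leq b\leq a$.
\end{lemma}
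\begin{proof}
Lemma~\ref{lem:coding}, applied to two copies of the identity, gives $U(m)\leq2U(m)$. So $U(m)\geq0$. If $|X|=1$, then $m\otimes m$ is a copy of $m$, and $U(m)=0$ by (A) and (I). Otherwise, let $X=\two^k$. Apply Lemma~\ref{lem:coding} with $m'=v_X$ and the single map $f(x,z)=x+z$. Since $A+X=X$ for every non-empty $A$, we have $f(m\otimes v_X)=v_X=v_\two^k$. Thus $U(m)\leq ka$.
\end{proof}

The next lemma replaces the monotonicity axiom. Its proof uses a code that tolerates the corruption of one position. The key names this position, and we leave it completely unknown. Every marginal then has to allow for the corruption, while one parity symbol suffices to repair it.

\begin{lemma}[Enlargement]\label{lem:enlargement}
Let $S\sim m$ and $R_x$ $(x\in X)$ be independent random subsets of $X$ such that $x\in R_x$ for all $x$. Let $m^+$ be the law of $\bigcup_{x\in S}R_x$. Then $U(m)\leq U(m^+)$.
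\end{lemma}
\begin{proof}
We may assume $X=\two^k$, putting $R_x=\{x\}$ at the added points. Fix $n\geq2$. Let $Z=\{1,\ldots,n\}\times X^X$, and let $m'$ be the law of the random set
\[Q=\{1,\ldots,n\}\times\prod_{x\in X}R_x\subseteq Z.\]
For $\mathbf{x}=(x_1,\ldots,x_n)\in X^n$, $(j,y)\in Z$, and $1\leq i\leq n$, define
\[f_0(\mathbf{x},(j,y))=x_1+\cdots+x_n,\qquad
f_i(\mathbf{x},(j,y))=\begin{cases}y(x_i)&\text{if }i=j,\\x_i&\text{otherwise.}\end{cases}\]
For fixed $(j,y)$, the values of $f_i$ with $i\notin\{0,j\}$ give all coordinates of $\mathbf{x}$ except $x_j$, and $f_0$ then gives $x_j$. So Lemma~\ref{lem:coding} applies to $m^n$ and $m'$.

Let $S_1,\ldots,S_n\sim m$ be independent of each other and of $Q$. For $1\leq i\leq n$,
\[f_i[S_1\times\cdots\times S_n\times Q]=S_i\cup\bigcup_{x\in S_i}R_x=\bigcup_{x\in S_i}R_x.\]
Hence $f_i(m^n\otimes m')=m^+$. Bounding the term for $f_0$ by Lemma~\ref{lem:range}, we obtain
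\[nU(m)=U(m^n)\leq ka+nU(m^+).\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:consequences}
\begin{enumerate}[label=(\roman*)]
\item If $p\in\core(m)$, then $U(p)\leq U(m)$.
\item If $m$ is a mass function on $\two$ and $\pl_m(\{1\})\leq\delta<1$, then $U(m)\leq U(s_\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take a selection $\xi$ of $S\sim m$ with law $p$. If $p(x)>0$, let $R_x$ have the conditional law of $S$ given $\xi=x$. Otherwise, let $R_x=\{x\}$. Then $x\in R_x$, and $p^+=m$ by the law of total probability. Now apply Lemma~\ref{lem:enlargement} to $p$.

For (ii), note that $m(\{0\})\geq1-\delta$. Let $R_1=\two$. Let $R_0=\{0\}$ with probability $(1-\delta)/m(\{0\})$, and $R_0=\two$ otherwise. Then $m^+=s_\delta$, and Lemma~\ref{lem:enlargement} applies again.
\end{proof}

\subsection{The upper bound}\label{ssec:upper}
We would like to discard the atypical sequences and apply Lemma~\ref{lem:range} to the rest. Continuity does not justify this directly, since the frame $X^n$ grows with $n$. We keep these sequences instead, and record them in $\mathcal{P}(\Lit)\cong\two^{\Lit}$, which also underlies the canonical Belnap--Dunn model of~\cite{BFKMN2022}. The error then splits into linearly many terms, all on the fixed frame $\two$.

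\begin{proposition}\label{prop:upper}
If $U$ satisfies {\rm(C)}, then $U\leq a\cdot\AU$.
\end{proposition}
\begin{proof}
Let $m$ be a mass function on $X=\two^k$ and let $\varepsilon>0$. Take $c$ and $T_n$ from Lemma~\ref{lem:typical} for $K=\core(m)$, and let $n>c$. Read the elements of $X^n$ as classical valuations of $kn$ variables, and let $\Lit$ be the set of the $2kn$ literals. With a new symbol $*$, define
\[(g(\mathbf{x}),w(\mathbf{x}))=\begin{cases}(\mathbf{x},\varnothing)&\text{if }\mathbf{x}\in T_n,\\
(*,\{l\in\Lit:\mathbf{x}\models l\})&\text{otherwise.}\end{cases}\]
This is an injection of $X^n$ into $(T_n\cup\{*\})\times\mathcal{P}(\Lit)$. For $l\in\Lit$, let $w_l:X^n\to\two$ take the value $1$ at $\mathbf{x}$ iff $l\in w(\mathbf{x})$. By Lemma~\ref{lem:coding},
\[nU(m)=U(m^n)\leq U(gm^n)+\sum_{l\in\Lit}U(w_lm^n).\]
By Lemma~\ref{lem:range},
\[U(gm^n)\leq a\lceil\log(|T_n|+1)\rceil\leq a\bigl(n(\AU(m)+2\varepsilon)+2\bigr).\]
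Each $w_l$ vanishes on $T_n$, so $\pl_{w_lm^n}(\{1\})\leq\pl_{m^n}(X^n\setminus T_n)\leq c/n$. Lemma~\ref{lem:consequences}(ii) gives $U(w_lm^n)\leq U(s_{c/n})$. Therefore
\begin{equation}\label{eq:upper}
U(m)\leq a\left(\AU(m)+2\varepsilon+\frac2n\right)+2k\,U(s_{c/n}).
\end{equation}
Let $n\to\infty$, using (C), and then let $\varepsilon\to0$.
\end{proof}

\subsection{The lower bound}\label{ssec:lower}
By Lemma~\ref{lem:consequences}(i), it is enough to bound $U$ from below on probabilities. This could be deduced from~\cite{AFN1974}, but Proposition~\ref{prop:upper} allows a short direct proof.

\begin{lemma}\label{lem:flat}
Let $k\geq1$ be an integer. If $r\in\Delta(Y)$ and $r(y)\leq2^{-k}$ for all $y$, then $U(r)\geq kb$.
\end{lemma}
\begin{proof}
The distributions bounded by $2^{-k}$ form a polytope. A vertex has at most one coordinate strictly between $0$ and $2^{-k}$. It cannot have exactly one, since the coordinates sum to $1$. So every vertex is uniform on a set of $2^k$ points.

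Consequently, $r=\sum_{z\in Z}t(z)\,\iota_zu_\two^k$ for some frame $Z$, some $t\in\Delta(Z)$, and injections $\iota_z:\two^k\to Y$. Apply Lemma~\ref{lem:coding} with $m=u_\two^k$, $m'=t$, and $f(x,z)=\iota_z(x)$. As $f(m\otimes m')=r$, we get $kb\leq U(r)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $U$ satisfies {\rm(C)}, then $U(p)\geq bH(p)$ for every $p\in\Delta(X)$.
\end{proposition}
\begin{proof}
As $U\geq0$, we may assume $H(p)>0$. Fix $0<\varepsilon<H(p)$ and put $k=\lfloor n(H(p)-\varepsilon)\rfloor$, where $n$ is large enough that $k\geq1$. Let $\xi$ have law $p^n$. Given $\xi=\mathbf{x}$, let $\rho$ be uniform on $\{1,\ldots,\lceil2^kp^n(\mathbf{x})\rceil\}$. The law $r$ of $(\xi,\rho)$ on $X^n\times\{1,\ldots,2^k\}$ is bounded by $2^{-k}$. Lemma~\ref{lem:flat}, (S), (A), and Proposition~\ref{prop:upper} give
\[kb\leq U(r)\leq nU(p)+aH(\rho).\]
Let $\delta_n$ be the probability that $\rho\neq1$. This event requires $p^n(\xi)>2^{-k}$, that is, $\sum_i\log(1/p(\xi_i))<k$. Hence $\delta_n\to0$ by the weak law of large numbers. Conditioning on whether $\rho=1$, we get $H(\rho)\leq1+\delta_nk=o(n)$. Dividing by $n$ and passing to the limit yields $U(p)\geq b(H(p)-\varepsilon)$. Finally, let $\varepsilon\to0$.
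\end{proof}

\subsection{Uniqueness}\label{ssec:uniqueness}
\begin{theorem}[Uniqueness for belief functions]\label{thm:main}
If a measure $U$ with units $a$ and $b$ satisfies {\rm(I), (A), (S)}, and {\rm(C)}, then
\[b\cdot\AU(m)\leq U(m)\leq a\cdot\AU(m)\]
for every mass function $m$. In particular, $\AU$ is the only such measure with $a=b=1$.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, choose $p\in\core(m)$ with $H(p)=\AU(m)$. Then $U(m)\geq U(p)\geq bH(p)$ by Lemma~\ref{lem:consequences}(i) and Proposition~\ref{prop:lower}.
\end{proof}

\begin{corollary}[The traditional requirements]\label{cor:traditional}
\begin{enumerate}[label=(\roman*)]
\item $\AU$ is the only measure satisfying Harmanec's axioms. This remains true if his monotonicity condition is omitted.
\item Let $U$ be symmetric and satisfy {\rm(P), (H), (A)}, and {\rm(S)}. Then $U\geq\AU$. Moreover, $U=\AU$ iff $U$ satisfies {\rm(C)}.
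\end{enumerate}
\end{corollary}
\begin{proof}
For (i), note that $s_0$ is an injective image of the mass function on a one-point frame. So $U(s_0)=0$ by Lemma~\ref{lem:range}, and continuity gives (C). Theorem~\ref{thm:main} applies.

For (ii), we first verify (I). Let $f:X\to Y$ be injective, and let $e_X$ and $e_Y$ be distributions on $X$ and $Y$ concentrated at one point. Both $m\otimes e_Y$ and $fm\otimes e_X$ are injective images of $m$ on frames of size $|X||Y|$, so a bijection carries one to the other. Since $U(e_X)=U(e_Y)=0$ by (P), symmetry and (A) give $U(fm)=U(m)$. Now Lemma~\ref{lem:consequences}(i) and (P) give $U\geq\AU$. Finally, $a=b=1$ by (H) and (P), so the last claim follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Beyond belief functions}\label{sec:beyond}
We now turn to two more general representations of evidence. For credal sets, we impose the basic requirements on the whole class. For capacities of order two, we impose them on belief functions only and show that monotonicity determines the remaining values.

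\subsection{Credal sets}
A \emph{credal measure} assigns a real number to every credal set. We read (I), (A), and (S) as in Definition~\ref{def:requirements}, with the strong product in (A). Requirement (C) now says that $U(\core(s_\delta))\to0$. As before, $b=U(u_\two)$.

\begin{lemma}\label{lem:credal}
Let $U$ be a credal measure satisfying {\rm(I), (A)}, and {\rm(S)}, and let $K,L$ be credal sets on $X$. Then
\begin{enumerate}[label=(\roman*)]
\item $0\leq U(K)\leq b\lceil\log|X|\rceil$;
\item $K\subseteq L$ implies $U(K)\leq U(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The marginals of a strong product are its factors. Hence Lemma~\ref{lem:coding} holds for credal sets with the same proof. As in Lemma~\ref{lem:range}, $U$ is non-negative and vanishes on one-point frames. Let $X=\two^k$.

For (i), apply Lemma~\ref{lem:coding} with the key $u_X$ and the map $f(x,z)=x+z$. Since $f(p\otimes u_X)=u_X$ for every $p$, we get $U(K)\leq U(u_X)=kb$.

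For (ii), fix $n\geq2$ and let $Z=\{1,\ldots,n\}\times X$. The key is $M=\Delta(\{1,\ldots,n\})\otimes L$. For $1\leq i\leq n$, define
\[f_0(\mathbf{x},(j,y))=x_1+\cdots+x_n,\qquad
f_i(\mathbf{x},(j,y))=\begin{cases}y&\text{if }i=j,\\x_i&\text{otherwise.}\end{cases}\]
For fixed $(j,y)$, these values determine $\mathbf{x}$. The set $K^n\otimes M$ is the convex hull of the distributions $p_1\otimes\cdots\otimes p_n\otimes e_j\otimes q$, where $p_1,\ldots,p_n\in K$, $q\in L$, and $e_j$ is concentrated at $j$. For $i\geq1$, the map $f_i$ sends such a distribution to $q$ if $i=j$ and to $p_i$ otherwise. Thus $f_i(K^n\otimes M)=\conv(K\cup L)=L$. Lemma~\ref{lem:coding} and (i) give $nU(K)\leq kb+nU(L)$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{theorem}[Uniqueness for credal sets]\label{thm:credal}
A credal measure satisfies {\rm(I), (A), (S)}, and {\rm(C)} iff it equals $b\cdot\UH$ for some $b\geq0$.
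\end{theorem}
\begin{proof}
The measure $\UH$ inherits (I), (A), and (S) from Shannon entropy, and satisfies (C) by Example~\ref{ex:witness}. So do its non-negative multiples.

Conversely, let $U$ satisfy the four requirements, and let $K$ be a credal set on $X=\two^k$. Given $\varepsilon>0$, take $c$ and $T_n$ from Lemma~\ref{lem:typical}, with $n>c$. Define $g$ and $w_l$ as in the proof of Proposition~\ref{prop:upper}. By Lemma~\ref{lem:typical}(i), $w_lK^n\subseteq\core(s_{c/n})$. Lemma~\ref{lem:coding} and the two parts of Lemma~\ref{lem:credal} now give the following counterpart of~\eqref{eq:upper}:
\[U(K)\leq b\left(\UH(K)+2\varepsilon+\frac2n\right)+2k\,U(\core(s_{c/n})).\]
Hence $U\leq b\cdot\UH$.

The proofs of Lemma~\ref{lem:flat} and Proposition~\ref{prop:lower} involve only single distributions, on which the two products agree. They apply here, with the bound just obtained in place of Proposition~\ref{prop:upper}. Thus $U(p)\geq bH(p)$ for all $p$. By Lemma~\ref{lem:credal}(ii), $U(K)\geq U(p)$ for all $p\in K$, so $U(K)\geq b\cdot\UH(K)$.
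\end{proof}

\begin{remark}[Measuring ignorance alone]
A measure of ignorance alone, also called non-specificity, should vanish on single distributions. By Lemma~\ref{lem:credal}(i), a credal measure that does so and satisfies (I), (A), and (S) is identically zero. No continuity is needed for this conclusion.
\end{remark}

\subsection{Capacities of order two}
A \emph{capacity of order two} is a map $\nu:\mathcal{P}(X)\to[0,1]$ with $\nu(\varnothing)=0$, $\nu(X)=1$, and $\nu(A\cup B)+\nu(A\cap B)\geq\nu(A)+\nu(B)$. Every belief function is of this kind. The core $\core(\nu)=\{p:p(B)\geq\nu(B)\text{ for all }B\}$ of such a capacity is non-empty~\cite{ChateauneufJaffray1989}. The argument with tight sets in the next proof is familiar from submodular optimisation~\cite{Fujishige1980}.

\begin{theorem}[Uniqueness for capacities]\label{thm:capacities}
Let $U$ be a real function on the capacities of order two such that $\nu\geq\nu'$ implies $U(\nu)\leq U(\nu')$. Suppose that its restriction to belief functions satisfies {\rm(I), (A), (S), (C)}, and $a=b=1$. Then $U(\nu)=\UH(\core(\nu))$ for all $\nu$.
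\end{theorem}
\begin{proof}
Let $p$ maximise $H$ on $\core(\nu)$, and call $B$ \emph{tight} if $p(B)=\nu(B)$. If $A$ and $B$ are tight, then
\[p(A\cup B)+p(A\cap B)=\nu(A)+\nu(B)\leq\nu(A\cup B)+\nu(A\cap B),\]
so $A\cup B$ and $A\cap B$ are tight. If $p(x)>p(y)$, moving a little probability from $x$ to $y$ increases the entropy. Hence some tight set contains $x$ but not $y$. Intersecting over $y$ and taking the union over $x$, we see that every set $\{x:p(x)\geq t\}$ with $t>0$ is tight.

List the non-empty sets of this form as $A_1\subsetneq\cdots\subsetneq A_r$, and let $A_0=\varnothing$. Define a mass function by $m(A_j)=p(A_j\setminus A_{j-1})$. By tightness, $\bel_m\leq\nu\leq p$. The function $\log(1/p)$ has a constant value $\ell_j$ on $A_j\setminus A_{j-1}$, and $\ell_1<\cdots<\ell_r$. Every $q\in\core(m)$ satisfies $q(A_j)\geq p(A_j)$ for all $j$, and in particular $q(A_r)=1$. By Gibbs' inequality,
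\[H(q)\leq\sum_{x\in A_r}q(x)\log\frac1{p(x)}=\ell_r-\sum_{j=1}^{r-1}(\ell_{j+1}-\ell_j)\,q(A_j)\leq H(p).\]
Thus $\AU(m)=H(p)$. Theorem~\ref{thm:main} and monotonicity give $H(p)=U(p)\leq U(\nu)\leq U(\bel_m)=H(p)$.
\end{proof}

\section{Limits of uniqueness}\label{sec:limits}
We return to belief functions and show that each hypothesis of Theorem~\ref{thm:main} is needed for uniqueness. Section~\ref{ssec:continuity} deals with continuity, and Section~\ref{ssec:units} with the equality of the units and the remaining requirements.

\subsection{Dropping continuity}\label{ssec:continuity}
\begin{definition}
For a mass function $m$ on $X$, let $U^\sharp(m)=\UH(\Delta(X)\cap\aff\core(m))$, where $\aff$ denotes the affine hull in $\mathbb{R}^X$.
\end{definition}

Intuitively, $U^\sharp$ uses the linear equations that the evidence imposes on the probabilities and ignores the inequalities.

\begin{proposition}\label{prop:discontinuous}
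The measure $U^\sharp$ satisfies {\rm(I), (A), (S), (P), (H), (R)}, and {\rm(M)}, and differs from $\AU$.
\end{proposition}
\begin{proof}
Write $D(m)=\Delta(X)\cap\aff\core(m)$. Taking images is linear, so \eqref{eq:core} gives $fD(m)\subseteq D(fm)$, with equality for injective $f$. This proves (I) and, by the subadditivity of $H$, also (S). If $p\in D(m)$ and $p'\in D(m')$, then $p\otimes p'\in D(m\otimes m')$ by bilinearity and~\eqref{eq:core}. Together with (S), this gives (A).

Next, $D(p)=\{p\}$, and if $m(A)=1$, then $D(m)$ consists of the distributions supported in $A$. So (P) and (H) hold. Condition (R) is immediate, and (M) holds because $\bel_m\geq\bel_{m'}$ implies $\core(m)\subseteq\core(m')$. Finally, $D(s_\delta)=\Delta(\two)$ for $\delta>0$. Hence $U^\sharp(s_\delta)=1>\AU(s_\delta)$ for $0<\delta<\frac12$.
\end{proof}

The same argument applies to the credal measure $K\mapsto\UH(\Delta(X)\cap\aff K)$. Thus (C) cannot be omitted from Theorem~\ref{thm:credal} either.

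\subsection{Separating the two units}\label{ssec:units}
One may hold that complete ignorance about a coin is a greater uncertainty than knowing it to be fair, that is, $a>b$. The generalised Hartley measure $\GH(m)=\sum_{A\neq\varnothing}m(A)\log|A|$ of~\cite{DuboisPrade1985} has units $(a,b)=(1,0)$. In view of~\cite{AFN1974}, one might expect every measure satisfying the basic requirements to be a combination of $\AU$ and $\GH$. The following measures show that this is not so.

\begin{definition}
Let $S\sim m$ and $0\leq\theta\leq1$. We define
\[U_\theta(m)=\max_\xi\bigl(\theta H(\xi)+(1-\theta)H(\xi\mid S)\bigr),\qquad G(m)=\max_{\xi,\xi'}H(\xi\mid\xi'),\]
where $\xi$ and $\xi'$ range over jointly distributed selections of $S$.
\end{definition}

The maxima exist by compactness. Observe that $U_1=\AU$ and $U_0=\GH$. The next lemma is proved in Appendix~\ref{app:limits}.

\begin{lemma}\label{lem:family}
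The measures $U_\theta$ and $G$ satisfy {\rm(I), (A), (S)}, and {\rm(C)}. Their units are $(1,\theta)$ and $(1,0)$, respectively. Every $U_\theta$ also satisfies {\rm(M)}.
\end{lemma}

\begin{theorem}[Uniqueness and the units]\label{thm:units}
A measure with units $a$ and $b$ satisfying {\rm(I), (A), (S)}, and {\rm(C)} exists iff $0\leq b\leq a$. In that case, it is unique if $a=b$, and there are at least continuum many if $b<a$. If $0<b<a$, at least continuum many of them satisfy {\rm(M)}.
\end{theorem}
\begin{proof}
The inequalities $0\leq b\leq a$ are necessary by Lemma~\ref{lem:range}. The basic requirements and (M) are preserved by non-negative linear combinations. So, when $0\leq b\leq a$, the measure $V=b\cdot\AU+(a-b)\GH$ satisfies them all and has the prescribed units. If $a=b$, it is the only solution by Theorem~\ref{thm:main}. For the other claims, it suffices to find a second solution and take convex combinations.

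If $0=b<a$, take $aG$. For $m=s_{1/2}$, let $\xi'=0$, and let $\xi=1$ exactly when $S=\two$. This shows that $G(s_{1/2})=1$, whereas $\GH(s_{1/2})=\frac12$.

If $0<b<a$, take $aU_\theta$ with $\theta=b/a$; it satisfies (M). A selection for $s_{1/2}$ is described by the probability $t$ that $\xi=1$ given $S=\two$. Therefore
\[U_\theta(s_{1/2})=\max_{0\leq t\leq1}\left(\theta\,h(t/2)+\frac{1-\theta}2\,h(t)\right)<\theta+\frac{1-\theta}2=\frac{V(s_{1/2})}a.\]
The inequality is strict because the first summand is maximal only at $t=1$ and the second only at $t=\frac12$.
\end{proof}

\begin{remark}[The other requirements]
Each of the following measures differs from $\AU$, has $a=b=1$, and satisfies three of the four basic requirements. The measure $\sqrt{\AU}$ satisfies all but (A). The entropy of a selection drawn uniformly from $S$ satisfies all but (S). The sum of $\AU$ and the exponent of $3$ in the prime factorisation of $|X|$ satisfies all but (I).
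\end{remark}

\section{Conclusion}
We have shown that invariance, additivity, subadditivity, continuity at certainty, and a common unit for randomness and ignorance characterise the aggregate uncertainty (Theorem~\ref{thm:main}). This settles the uniqueness problem for Harmanec's axioms (Corollary~\ref{cor:traditional}). The characterisation extends to credal sets and, under monotonicity, to capacities of order two (Theorems~\ref{thm:credal} and~\ref{thm:capacities}). For belief functions, uniqueness fails without continuity (Proposition~\ref{prop:discontinuous}) and whenever the units differ (Theorem~\ref{thm:units}).

Two classification problems remain. First, we have no description of all measures with $b<a$, beyond the bounds of Theorem~\ref{thm:main}. It would be useful to know whether the measures $U_\theta$ are extreme among them. Second, the theorem of Acz\'el, Forte, and Ng needs no continuity, and one may ask for the corresponding list for credal sets. Such a list must contain the upper entropy, the logarithm of the size of the support, and the measure of Section~\ref{ssec:continuity}.

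\appendix
\section[Proofs of Section 2.3]{Proofs of Section~\ref{ssec:typical}}\label{app:typical}
\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Write $E(p,q)=\sum_{x:p(x)>0}p(x)\log(1/q(x))\in[0,\infty]$. Gibbs' inequality says that $E(p,q)\geq H(p)$. Let $p^*$ maximise $H$ on $K$. We first recall why $E(p,p^*)\leq H(p^*)$ for all $p\in K$ (cf.~\cite{Topsoe1979}). For $0<t<1$, put $p_t=(1-t)p^*+tp\in K$. Then
\[H(p^*)\geq H(p_t)=(1-t)E(p^*,p_t)+tE(p,p_t)\geq(1-t)H(p^*)+tE(p,p_t).\]
So $E(p,p_t)\leq H(p^*)$, and the claim follows as $t\to0$.

Let $q=2^{-\varepsilon}p^*+(1-2^{-\varepsilon})u_X$ and $\ell(x)=\log(1/q(x))$. The function $\ell$ takes values in $[0,B]$ for some $B>0$. Since $q\geq2^{-\varepsilon}p^*$,
\begin{equation}\label{eq:length}
\sum_xp(x)\ell(x)\leq\UH(K)+\varepsilon\qquad\text{for all }p\in K.
\end{equation}
Put $c=B^2/\varepsilon^2$ and
\[T_n=\Bigl\{\mathbf{x}\in X^n:\sum_{i=1}^n\ell(x_i)\leq n(\UH(K)+2\varepsilon)\Bigr\}.\]
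Every $\mathbf{x}\in T_n$ has $q^n(\mathbf{x})\geq2^{-n(\UH(K)+2\varepsilon)}$, which gives the bound on $|T_n|$.

Let $\xi_1,\ldots,\xi_n$ be independent with laws in $K$. By~\eqref{eq:length}, the sum $\sum_i\ell(\xi_i)$ has mean at most $n(\UH(K)+\varepsilon)$. Its variance is at most $nB^2$. By Chebyshev's inequality, $(\xi_1,\ldots,\xi_n)\notin T_n$ with probability at most $c/n$. Every element of $K^n$ is a mixture of laws of such tuples, so (i) follows.

For (ii), let $S_1,\ldots,S_n\sim m$ be independent. Let $\xi_i$ maximise $\ell$ on $S_i$, with ties broken by a fixed order on $X$. The $\xi_i$ are independent, and their law lies in $\core(m)=K$. The set $S_1\times\cdots\times S_n$ meets $X^n\setminus T_n$ iff $(\xi_1,\ldots,\xi_n)\notin T_n$. We have just seen that this has probability at most $c/n$.
\end{proof}

\section[Proofs of Section 5]{Proofs of Section~\ref{sec:limits}}\label{app:limits}
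\begin{proof}[Proof of Lemma~\ref{lem:family}]
An injection $f$ induces a bijection between the selections of $S$ and those of $f[S]$. It preserves all the entropies involved, so (I) holds.

For (S), let $S\subseteq X_1\times X_2$ have projections $S_1$ and $S_2$. If $\xi=(\xi_1,\xi_2)$ and $\xi'=(\xi_1',\xi_2')$ are selections of $S$, then $\xi_i$ and $\xi_i'$ are selections of $S_i$. Moreover,
\begin{align*}
H(\xi)&\leq H(\xi_1)+H(\xi_2),\\
H(\xi\mid S)&\leq H(\xi_1\mid S_1)+H(\xi_2\mid S_2),\\
H(\xi\mid\xi')&\leq H(\xi_1\mid\xi_1')+H(\xi_2\mid\xi_2').
\end{align*}
This proves (S). For a product of mass functions, take independent triples $(S_i,\xi_i,\xi_i')$ that are optimal for the factors, and put $S=S_1\times S_2$. The three inequalities become equalities, which together with (S) gives (A).

Both $U_\theta$ and $G$ lie between $0$ and $\AU$, so (C) follows from Example~\ref{ex:witness}. For $v_\two$, the set $S$ is constant, and a uniform $\xi$ with a constant $\xi'$ gives the value $1$. For $u_\two$, we have $S=\{\xi\}=\{\xi'\}$, which gives the values $\theta$ and $0$.

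It remains to prove (M). For $\theta=1$, it follows from the inclusion of the cores, so let $\theta<1$. A selection is described by a family $\kappa=(\kappa_A)_{A\neq\varnothing}$ of conditional laws $\kappa_A\in\Delta(A)$. For $q\in\Delta(X)$ with full support, put
\[\Phi(\kappa,q)=\sum_{A\neq\varnothing}m(A)\Bigl(\theta\sum_{x\in A}\kappa_A(x)\log\frac1{q(x)}+(1-\theta)H(\kappa_A)\Bigr).\]
By Gibbs' inequality, $U_\theta(m)=\max_\kappa\inf_q\Phi(\kappa,q)$. The function $\Phi$ is continuous, concave in $\kappa$, and convex in $q$. Both domains are convex, and that of $\kappa$ is compact. Under these conditions, the minimax theorem~\cite{Sion1958} allows us to exchange the maximum and the infimum.

Put $w_q(x)=q(x)^{-\theta/(1-\theta)}$ and $w_q(A)=\sum_{x\in A}w_q(x)$. Gibbs' inequality also shows that, for fixed $q$, the best $\kappa_A$ is proportional to $w_q$ on $A$. Hence
\begin{equation}\label{eq:dual}
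U_\theta(m)=(1-\theta)\inf_q\sum_{A\neq\varnothing}m(A)\log w_q(A).
\end{equation}
Fix $q$. For $t>0$, let the random set $R_t\subseteq X$ contain each $x$ independently with probability $e^{-tw_q(x)}$. Then $A\subseteq R_t$ with probability $e^{-tw_q(A)}$. Using $\ln y=\int_0^\infty(e^{-t}-e^{-ty})\,dt/t$ for $y>0$, we obtain
\[\sum_{A\neq\varnothing}m(A)\ln w_q(A)=\int_0^\infty\bigl(e^{-t}-\mathbb{E}[\bel_m(R_t)]\bigr)\frac{dt}t.\]
The right-hand side does not increase when $\bel_m$ increases. By~\eqref{eq:dual}, neither does $U_\theta(m)$.
\end{proof}
\end{document}
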